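\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\PSH}{\mathcal{PSH}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[A short proof of the Moser-Trudinger inequality]
{A short proof of the Moser-Trudinger inequality
for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Moser-Trudinger inequality for the
complex Monge-Amp\`ere energy, on any bounded open set and with explicit constants.
It consists in applying Green's formula in the plane and Minkowski's inequality
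to one variable at a time.
\end{abstract}

\maketitle

\section{Introduction}

At the critical exponent, the Sobolev embedding is replaced by exponential
integrability. For a bounded domain $\Om\subset\R^2$, the theorem of
Trudinger \cite{Tr} and Moser \cite{M} reads
\[
\int_\Om e^{4\pi u^2/\|\nabla u\|^2_{L^2(\Om)}}\,dx\le C|\Om|
\qquad \forall\ u\in W^{1,2}_0(\Om),\ u\not\equiv0 .
\]
In several complex variables, the role of the Dirichlet integral is taken by the
Monge-Amp\`ere energy.

Let $\Om\subset\C^n$ be a bounded open set. We write $\PSH_0(\Om)$ for the class of
pluri-subharmonic functions on $\Om$ that are continuous on $\bar\Om$ and equal to
zero on $\p\Om$. They are non-positive by the maximum principle.
We use $dd^c=\frac{\sqrt{-1}}{2\pi}\p\bar\p$ and denote Lebesgue measure by $dV$.
For $u\in\PSH_0(\Om)\cap C^\infty(\Om)$, put
\begin{equation}\label{energy}
\cE(u)=\frac1{n+1}\int_\Om(-u)(dd^cu)^n,
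\qquad \|u\|_{\PSH_0(\Om)}=[\cE(u)]^{\frac1{n+1}} .
\end{equation}
Our purpose is to give an elementary proof of the following inequality.

\begin{theo}\label{mt}
Let $u\in\PSH_0(\Om)\cap C^\infty(\Om)$ with $u\not\equiv0$ and $\cE(u)<\infty$.
Then $\cE(u)>0$ and
\begin{equation}\label{MT}
\int_\Om \exp\Big[\alpha\Big(\frac{-u}{\|u\|_{\PSH_0(\Om)}}\Big)^{\frac{n+1}{n}}\Big]\,dV\le C,
\end{equation}
where $\alpha=\frac12\big[(n+1)\,(n+1)!\big]^{-\frac1n}$ and $C=2\pi^n\diam(\Om)^{2n}$.
\end{theo}

This contains the main theorem of Wang, Wang and Zhou \cite[Theorem 1.1]{WWZ}, in
which $\Om$ is smooth and pseudo-convex, $u\in C^\infty(\bar\Om)$, and $\alpha,C$
are some constants depending on $n$ and $\diam(\Om)$. A different normalization of
$dd^c$ only multiplies $\alpha$ by a constant.

Inequalities of this kind were proposed by Aubin \cite{Au}. Berman and Berndtsson
\cite{BB} proved \eqref{MT} for all $\alpha$ below the optimal value.
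Logarithmic forms were derived in \cite{Ce,GKY,AC} from pluripotential estimates,
such as the volume estimates of \AA hag, Cegrell, Ko\l odziej, Ph\d{a}m and Zeriahi
\cite{ACKPZ}. For compact K\"ahler manifolds see \cite{BB,DGL,GPT}.
Recently Deng, Wang, Wang and Zhou \cite{DWWZ} reached the optimal $\alpha$ on
strictly pseudo-convex domains, by classifying the solutions of a mean field
equation on the ball.

The arguments closest to ours are the inductions on the dimension in
\cite{ACKPZ,BB,WWZ}. Each of them has two halves. In the first, one slices by
hyperplanes, and an estimate by the energy in dimension $n-1$ gives an estimate by
the mass $\int(dd^cu)^n$ in dimension $n$. In the second, one has to get back from
the mass to the energy. This is done with extremal functions and capacity in
\cite{ACKPZ}, with the thermodynamical formalism in \cite{BB}, and with gradient
flows in \cite{WWZ}.

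Our observation is that the second half can be dropped if the induction is run on
all the integrals $\int|u|^m(dd^cu)^n$ together. Passing to a slice lowers $n$ by one
and raises $m$ by one, so after $n$ steps only $|u|^{m+n}$ is left.
No equation has to be solved, and no capacity, subextension or comparison principle
is needed.

The separate ingredients are known. The representation of the energy of a slice as a
Green potential is due to \cite[Theorem 3.1]{ACKPZ}. The integration by parts that
trades a factor $|u|$ for a factor $dd^cu$ is due to B\l ocki \cite{Bl};
\AA hag and Czy\.z \cite[Section 5]{AC} used it to bound $\|u\|_{L^q}$ in the range
$q\le m+n$. Lemma \ref{slice} below combines these two ideas. The use of the
logarithmic kernel follows Brezis and Merle \cite{BM}, and the summation of
$L^p$ bounds follows Trudinger \cite{Tr}. None of the results of these papers is
assumed.

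In Section 2 we prove Sobolev type inequalities with explicit dependence on the
exponent. In Section 3 we sum them to obtain a weighted Brezis-Merle type
inequality. Theorem \ref{mt} is a special case of the latter, as we check in
Section 4.

\section{Sobolev type inequalities}

For $u\in\PSH_0(\Om)\cap C^\infty(\Om)$ and an integer $m\ge0$, let
\[
E_m(u)=\int_\Om|u|^m(dd^cu)^n\in[0,\infty].
\]
Thus $E_0(u)$ is the Monge-Amp\`ere mass and $E_1(u)=(n+1)\cE(u)$.
Fix $R>0$, and set $G(\zeta)=\max\{\log(R^2/|\zeta|^2),0\}$ for $\zeta\in\C$.
For an integer $p\ge1$, polar coordinates give
\begin{equation}\label{Kp}
K_p:=\|G\|_{L^p(\C)}
=\Big(\pi R^2\int_0^1\Big(\log\frac1s\Big)^p ds\Big)^{\frac1p}
=(\pi R^2\,p!)^{\frac1p}.
\end{equation}

\begin{theo}\label{sobolev}
Let $\Om\subset\C^n$ be open with $\diam(\Om)\le R$, and let
$u\in\PSH_0(\Om)\cap C^\infty(\Om)$. For all integers $m\ge0$ and $p\ge1$,
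\begin{equation}\label{sob}
\big\|\,|u|^{m+n}\big\|_{L^p(\Om)}\le\frac{(m+n)!}{m!}\,K_p^{\,n}\,E_m(u).
\end{equation}
\end{theo}

Write $z=(w,z_n)\in\C^{n-1}\times\C$. For $a\in\C$, let
\[
\Om_a=\{w\in\C^{n-1}\ |\ (w,a)\in\Om\},\qquad u_a=u(\cdot,a).
\]
The set $\Om_a$ is open, has diameter at most $R$, and satisfies
$\p\Om_a\times\{a\}\subset\p\Om$. Hence $u_a\in\PSH_0(\Om_a)\cap C^\infty(\Om_a)$, and
we may form
\[
E_{m+1}(u_a)=\int_{\Om_a}|u_a|^{m+1}(dd^cu_a)^{n-1}.
\]
This is $0$ if $\Om_a$ is empty. If $n=1$ and $a\in\Om$, it means $|u(a)|^{m+1}$.

We shall use Green's formula in the following form, which is the Poincar\'e-Lelong
formula for a hyperplane. If $\Phi$ is a smooth $(n-1,n-1)$-form with compact
support in $\C^n$, then
\begin{equation}\label{green}
\int_{\{z_n=a\}}\Phi=-\int_{\C^n}\log\frac{R^2}{|z_n-a|^2}\;dd^c\Phi .
\end{equation}
To see this, let $\varphi\,dV(w)$ be the term of $\Phi$ that contains neither $dz_n$
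nor $d\bar z_n$. Then $dd^c\Phi$ is the sum of
$\frac1{4\pi}\Delta_{z_n}\varphi\,dV$ and of derivatives in $w$ or $\bar w$, and the
latter integrate to zero for each fixed $z_n$. So \eqref{green} follows from
$\frac1{4\pi}\Delta\log|\zeta|^2=\delta_0$ in the plane.

\begin{lem}\label{slice}
Under the assumptions of Theorem \ref{sobolev}, for every $a\in\C$,
\begin{equation}\label{key}
E_{m+1}(u_a)\le(m+1)\int_\Om G(z_n-a)\,|u|^m(dd^cu)^n .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\Om_a\ne\emptyset$. Then $|z_n-a|\le R$ on $\Om$, so the logarithm in
\eqref{green} equals $G(z_n-a)\ge0$ there.

Let $\chi_\eps$ be the convolution of $\max\{t-2\eps,0\}^{m+1}$ with a non-negative
mollifier supported in $[-\eps,\eps]$. It is smooth, convex and non-negative, and it
vanishes for $t\le\eps$. For $t\ge0$ we have $\chi_\eps'(t)\le(m+1)t^m$, and
$\chi_\eps(t)\to t^{m+1}$ as $\eps\to0$.

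Since $u=0$ on $\p\Om$, the form $\Phi=\chi_\eps(-u)(dd^cu)^{n-1}$ has compact support
in $\Om$. Since $dd^cu$ is closed and non-negative,
\begin{align*}
-dd^c\Phi&=\chi_\eps'(-u)(dd^cu)^n-\chi_\eps''(-u)\,du\wedge d^cu\wedge(dd^cu)^{n-1}\\
&\le(m+1)|u|^m(dd^cu)^n .
\end{align*}
Therefore \eqref{green} gives
\[
\int_{\Om_a}\chi_\eps(-u_a)(dd^cu_a)^{n-1}
\le(m+1)\int_\Om G(z_n-a)\,|u|^m(dd^cu)^n .
\]
Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Take the $L^p$ norm of \eqref{key} in the variable $a$. For each $z_n$, the function
$a\mapsto G(z_n-a)$ has norm $K_p$. So Minkowski's integral inequality yields
\begin{equation}\label{mink}
\Big(\int_\C E_{m+1}(u_a)^p\,dV(a)\Big)^{\frac1p}\le(m+1)K_p\,E_m(u).
\end{equation}
When $n=1$, this is \eqref{sob}. Let $n\ge2$, and suppose that the theorem holds in
dimension $n-1$ for every $m$. Applied to $u_a$, with $m+1$ in place of $m$, it gives
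\[
\big\|\,|u_a|^{m+n}\big\|_{L^p(\Om_a)}\le\frac{(m+n)!}{(m+1)!}\,K_p^{\,n-1}\,E_{m+1}(u_a).
\]
Take the $L^p$ norm in $a$. By Fubini's theorem on the left and \eqref{mink} on the
right, we obtain \eqref{sob}.
\end{proof}

\begin{rem}
Since $(p!)^{1/p}\le p$, the case $m=1$ and H\"older's inequality give
\[
\|u\|_{L^q(\Om)}\le C(n,R)\,q^{\frac n{n+1}}\|u\|_{\PSH_0(\Om)}\qquad\forall\ q\ge1 .
\]
This contains the Sobolev inequality of \cite[Section 2]{WWZ}. On hyperconvex
domains, \eqref{sob} with $m>0$ and other constants is known
\cite[Theorem 5.1]{AC}. There it is deduced from a Moser-Trudinger inequality, which
in turn rests on \cite{ACKPZ}.
\end{rem}

\section{Brezis-Merle type inequality}

Brezis and Merle \cite{BM} showed that a function on a bounded plane domain with zero
boundary values is exponentially integrable, with a bound in terms of
$\|\Delta u\|_{L^1}$. Theorem \ref{sobolev} gives a weighted version of this in all
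dimensions.

\begin{theo}\label{BMm}
Let $\Om$, $u$ and $m$ be as in Theorem \ref{sobolev}, with $u\not\equiv0$ and
$E_m(u)<\infty$. Then $\Lambda:=\big[\frac{(m+n)!}{m!}E_m(u)\big]^{1/n}$ is positive,
and for $0<\theta<1$,
\begin{equation}\label{BM}
\int_\Om\exp\Big(\frac{\theta\,|u|^{\frac{m+n}n}}{\Lambda}\Big)\,dV
\le\frac{(\pi R^2)^n}{1-\theta}.
\end{equation}
\end{theo}

\begin{proof}
By \eqref{sob}, $\Lambda>0$. Put $f=|u|^{\frac{m+n}n}/\Lambda$. Then \eqref{sob} and
\eqref{Kp} say that
\[
\int_\Om f^{np}\,dV\le(\pi R^2\,p!)^n,\qquad p=1,2,\dots
\]
As $\Om$ lies in a polydisc of radius $R$, we have $|\Om|\le(\pi R^2)^n$.
By H\"older's inequality,
\[
\int_\Om f^p\,dV\le|\Om|^{1-\frac1n}\Big(\int_\Om f^{np}\,dV\Big)^{\frac1n}
\le(\pi R^2)^n\,p!\,,
\]
and this also holds for $p=0$. Multiply by $\theta^p/p!$ and sum over $p\ge0$.
\end{proof}

\begin{rem}
The case $m=0$ is an estimate by the Monge-Amp\`ere mass, of the type proved with
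better constants in \cite{ACKPZ,BB}. For $n=1$, $m=0$ and $\theta=1-\frac\delta{4\pi}$,
inequality \eqref{BM} becomes
\[
\int_\Om e^{(4\pi-\delta)|u|/\|\Delta u\|_{L^1(\Om)}}\,dV\le\frac{4\pi^2}{\delta}R^2,
\]
which is the inequality of \cite{BM} for subharmonic $u$, with the same constants.
\end{rem}

\section{Proof of Theorem \ref{mt}}

Apply Theorem \ref{BMm} with $m=1$, $\theta=\frac12$ and $R=\diam(\Om)$.
Since $E_1(u)=(n+1)\cE(u)$, we have $\cE(u)>0$ and
\[
\Lambda=\big[(n+1)\,(n+1)!\big]^{\frac1n}\,\|u\|_{\PSH_0(\Om)}^{\frac{n+1}n}.
\]
Hence \eqref{BM} is exactly \eqref{MT}. \hfill$\square$

\medskip

The power $\frac{n+1}n$ in \eqref{MT} is the optimal one, but our coefficient $\alpha$
is not. In the present normalization the optimal coefficient is $n(n+1)^{-1/n}$; see
\cite{BB,DWWZ}. The argument above does not recover those finer results.

\end{document}
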